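\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}\newcommand{\cZ}{\mathcal Z}
\newcommand{\LG}{\mathcal LG}
\newcommand{\sG}{\mathsf G}\newcommand{\sH}{\mathsf H}\newcommand{\sN}{\mathsf N}
\newcommand{\fa}{\mathfrak a}\newcommand{\fe}{\mathfrak e}\newcommand{\ff}{\mathfrak f}
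\newcommand{\fS}{\mathfrak S}
\newcommand{\uG}{\underline{\mathcal G}}
\newcommand{\Adm}{\mathrm{Adm}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Fil}{\mathrm{Fil}}\newcommand{\Gr}{\mathrm{Gr}}\newcommand{\Mat}{\mathrm M}
\newcommand{\im}{\operatorname{im}}

\title{EKOR stratifications of Shimura varieties via loop groups in equal characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be the special fibre, at an odd prime, of a Shimura variety of Hodge type with arbitrary parahoric level. We construct a morphism from $S$ to a subquotient stack of a loop group in equal characteristic whose geometric fibres are the EKOR strata. This removes the assumption of good reduction from a theorem of Q.~Yan. The quotient is formed in the v-topology, and on a natural projective cover of $S$ the morphism lifts to an algebraic stack. The main step is an isomorphism between truncations of the Witt vector loop group and of the usual loop group which holds across all cells of the admissible locus. Two examples show that this isomorphism exists neither in the flat topology nor at full congruence level.
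\end{abstract}

\section{Introduction}
In what follows $p$ is an odd prime and $k=\overline{\mathbb F}_p$.

\subsection{Ekedahl--Oort and EKOR stratifications}
At hyperspecial level, the Ekedahl--Oort strata of a Shimura variety of Hodge type are the fibres of Zhang's morphism to the stack of $G$-zips \cite{Zha}. By Viehmann \cite{Vie}, their index set also classifies truncations of level one in a loop group. At parahoric level their place is taken by the Ekedahl--Kottwitz--Oort--Rapoport (EKOR) strata of He and Rapoport \cite{HR}. Shen, Yu and Zhang \cite{SYZ} described these by zips on each separate Kottwitz--Rapoport stratum, and globally by truncated shtukas. Hoff \cite{Hof} gave a version with displays. Both global constructions use Witt vectors.

\subsection{Motivations}
For the special fibre $S$ at a prime of good reduction, Yan \cite{Yan18} used Breuil--Kisin windows to map $S$ to a subquotient of the loop group $\LG$ in \emph{equal} characteristic. Let $\cK$ be the positive loop group, $\cK_1$ its pro-unipotent radical, $\cD$ the relevant $\cK$-double coset, and $\cD_1=\cD/\cK_1$. His theorem provides a morphism $\theta$ from a torsor over $S$ to $\cD_1$. This induces a morphism of sheaves $\eta:S\to\cD_1/\cK^\diamond$ whose fibres are the Ekedahl--Oort strata. Here $\cK^\diamond=\cK_1\rtimes\cK$ acts by left multiplication and $\sigma$-conjugation.

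Yan later showed that $\cK_1\backslash\cD/\cK_1$ is a homogeneous variety whose perfection is the corresponding Witt vector quotient \cite[Theorems A and A$'$]{Yan23}. This turns the target into a stack. A prismatic version, again for good reduction, is in \cite{Yan25}.

These results use that $\cD$ is a single double coset. At parahoric level it is a union of many. Each of them can be compared with its Witt vector analogue as in Kazhdan's theory of close fields \cite{Kaz}, and the problem is whether these comparisons fit together in families. For the admissible locus $\cD/\cK$ they do, by Ansch\"utz, Gleason, Louren\c co and Richarz \cite[\S3]{AGLR}, but $\cD/\cK$ sees only the Kottwitz--Rapoport strata. The works \cite{Ban,BC} compare categories of sheaves on the two sides by means of a degeneration. We compare the spaces themselves, at the level needed for EKOR strata.

\subsection{Special fibres at parahoric level}\label{intro-setup}
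Let $(\mathbf G,\mathbf X)$ be a Shimura datum of Hodge type, or of abelian type if $p>3$. Take any parahoric level at $p$ and a sufficiently small level away from $p$. Let $S$ be the perfection of the geometric special fibre of the canonical integral model. We make no assumption on the ramification of $\mathbf G$.

These data determine a loop group $\LG$ in equal characteristic, a parahoric subgroup $\cK$ with pro-unipotent radical $\cK_1$, and an Iwahori subgroup $\cI\subset\cK$. In some cases we first pass to the adjoint group; see Section \ref{shimura}. Let $\cD\subset\LG$ be the union of the admissible $\cK$-double cosets, and put $\cD_1=\cD/\cK_1$ and $\sG=\cK/\cK_1$. The Witt vector analogues carry a superscript $\sharp$.

Let $\cC^\sharp\subset\cK^\sharp$ and $\cC_\fa^\sharp\subset\cI^\sharp$ be the kernels of reduction modulo $p$ for the respective group schemes, with quotients $\sH$ and $\sH_\fa$. These are also quotients of $\cK$ and $\cI$, by subgroups $\cC$ and $\cC_\fa$. We have $\cC_\fa\subset\cC\subset\cK_1$. Let $\cZ\subset\cD_1$ be the fixed locus of $\cC_\fa$, and form the v-sheaves
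\[
\cQ=\cC\backslash\cD/\cK_1,\qquad \cQ^\sharp=\cC^\sharp\backslash\cD^\sharp/\cK_1^\sharp .
\]

\subsection{Main results}
\begin{main}\label{A}
\begin{enumerate}
\item[(1)] There are a perfectly projective surjection $S_+\to S$, an $\sH_\fa$-torsor $\mathrm I_+\to S_+$, and a morphism of schemes $\theta:\mathrm I_+\to\cZ\subset\cD_1$ which is equivariant for $\sigma$-conjugation. They define a morphism $\eta_+$ from $S_+$ to the perfect algebraic stack $[\cZ/_\sigma\sH_\fa]$.
\item[(2)] There is a morphism of v-stacks $\eta$ making the square below commute. The sheaf of isomorphism classes of its target is the v-sheaf $\cD_1/\cK^\diamond$.
\[
\xymatrix{S_+\ar[r]^-{\eta_+}\ar[d]&[\cZ/_\sigma\sH_\fa]\ar[d]&\\
S\ar[r]^-{\eta}&[\cQ/_\sigma\sH]\ar[r]&\cD_1/\cK^\diamond}
\]
\item[(3)] The geometric fibres of $S\to\cD_1/\cK^\diamond$ are the EKOR strata.
\item[(4)] If $S$ is perfectly smooth over the stacks of truncated Witt vector shtukas, then $\eta_+$ is perfectly smooth.
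\end{enumerate}
\end{main}

The hypothesis in (4) is known for Kisin--Pappas models of Hodge type under the assumptions of \cite{Hof}; see also \cite[Theorem 4.4.3]{SYZ}. Theorem \ref{A} rests on a local statement. It holds for every product of Weil restrictions of tame groups, every minuscule cocharacter and every parahoric.

\begin{main}\label{B}
There is an $\sH_\fa\times\sG$-equivariant isomorphism of perfect schemes $\cZ^\sharp\cong\cZ$ which extends to an $\sH\times\sG$-equivariant isomorphism of v-sheaves
\[
\omega:\cC^\sharp\backslash\cD^\sharp/\cK_1^\sharp\xrightarrow{\ \sim\ }\cC\backslash\cD/\cK_1 .
\]
On geometric points it is given by the formula \eqref{formula} below.
\end{main}

It is natural to ask for the same statement in the fpqc topology, or with the congruence subgroup on both sides. Both are false, already for Weil restrictions of general linear groups.

\begin{main}\label{C}
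\begin{enumerate}
\item[(1)] In general, no morphism between the fpqc quotient sheaves agrees with $\omega$ on geometric points.
\item[(2)] In general, Kazhdan's bijection between the geometric points of $\cC^\sharp\backslash\cD^\sharp/\cC^\sharp$ and of $\cC\backslash\cD/\cC$ is not induced by any $\sH\times\sH$-equivariant isomorphism of v-sheaves.
\end{enumerate}
\end{main}

\begin{remark}
\begin{enumerate}
\item[(1)] At hyperspecial level $\cQ$ is a scheme, and $\eta$ gives back Yan's morphism on the perfect special fibre (Remark \ref{special}).
\item[(2)] Theorem \ref{C}(1) is about $\cQ$, which remembers the local model. We do not know whether the coarser morphism $S\to\cD_1/\cK^\diamond$ can always be defined in the fpqc topology.
\end{enumerate}
\end{remark}

\subsection{Strategy}
As with the adapted deformations of \cite{Yan18}, we pass between the two characteristics by lifting elements to $W(R)[[u]]$. The result depends on the lift, and the whole difficulty is to control this dependence in families that meet several cells.

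On $\cZ$ the Iwahori subgroup acts through $\sH_\fa$, which is common to both sides. There the comparison can be made with Demazure varieties, following the idea used for $\cD/\cK$ in \cite{AGLR}. Because the cocharacter is minuscule, the $\cK$-translates of $\cZ$ cover $\cD_1$, even on points with values in valuation rings. It remains to compare two ways of moving a point into $\cZ$. The key observation is that a point fixed by the congruence subgroups of two alcoves is fixed by those of all panels along a minimal gallery between them. This reduces the comparison to adjacent alcoves.

\section{Notations and conventions}
Schemes over $k$ are perfect, except in Lemma \ref{nolift}. The letter $l$ denotes an algebraically closed field over $k$. The letter $V$ denotes a valuation ring over $k$ with algebraically closed fraction field $l$.

Perfect schemes are reduced. So closed subschemes, and morphisms to separated schemes, are determined by geometric points. We use two facts about the v-topology \cite[\S2 and Theorem 4.1]{BS}. A morphism of quasi-compact separated schemes which is surjective on $V$-points for all $V$ is a v-cover, and perfect schemes are v-sheaves. Quotients are taken in the v-topology unless we say otherwise.

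\section{Loop groups}\label{loop}
\subsection{Parahoric groups over the Breuil--Kisin ring}
Let $F/W(k)[1/p]$ be an extension of finite degree $e$, with uniformizer $\pi$. Let $G$ be a reductive group over $F$ which splits over a tame extension. Fix a maximal split torus $T_0$, with centralizer $T$, normalizer $N$ and Iwahori--Weyl group $\widetilde W$. We normalize valuations by $v(p)=1$ and $v(u)=v(\pi)=1/e$.

For a perfect $k$-algebra $R$ put $\fS(R)=W(R)[[u]]$. Setting $u=\pi$ and $p=0$ gives surjections
\[
\rho^\sharp:\fS(R)\to\cO_F\otimes_{W(k)}W(R),\qquad \rho:\fS(R)\to R[[u]].
\]
Their targets have the common quotient $R[u]/u^e$. We recall the construction of Pappas--Zhu \cite[\S4, Theorem 4.1]{PZ}, in the form given by Levin \cite[\S3]{Lev}.

\begin{theorem}[Pappas--Zhu, Levin]\label{PZL}
There is a reductive group $\underline G$ over $W(k)[u^{\pm1}]$ with a split torus $\underline T_0$, specializing to $(G,T_0)$ at $u=\pi$, with the following properties. Let $\kappa$ be $k$ or $W(k)[1/p]$.
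\begin{enumerate}
\item[(1)] The apartments, affine roots and Iwahori--Weyl groups of $\underline G$ over $F$ and over $\kappa((u))$ are identified. If $\underline N$ is the normalizer of $\underline T_0$, the resulting maps from $\sN=\underline N(W(k)[u^{\pm1}])$ to $\widetilde W$ coincide and are surjective.
\item[(2)] For each facet $\fe$ of the apartment, $\underline G$ has a smooth affine model $\uG_\fe$ over $W(k)[u]$ in which $\underline T_0$ extends to a split torus. Its base changes to $\cO_F$ and to $\kappa[[u]]$ are the parahoric group schemes of $\fe$.
\end{enumerate}
\end{theorem}

Define
\[
\begin{aligned}
\LG(R)&=\underline G(R((u))),&\cP_\fe(R)&=\uG_\fe(R[[u]]),\\
\LG^\sharp(R)&=G(F\otimes W(R)),&\cP^\sharp_\fe(R)&=\uG_\fe(\cO_F\otimes W(R)),\\
\widetilde\cP_\fe(R)&=\uG_\fe(\fS(R)),&\sH_\fe(R)&=\uG_\fe(R[u]/u^e).
\end{aligned}
\]
Let $\cC_\fe$ and $\cC^\sharp_\fe$ be the kernels of $\cP_\fe\to\sH_\fe$ and $\cP^\sharp_\fe\to\sH_\fe$. Let $W_\fe\subset\widetilde W$ be generated by the reflections fixing $\fe$.

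\emph{Every definition or statement about one loop group in Sections \ref{loop} and \ref{compare} applies also to the other, with $\sharp$ added and with the same proof.}

\begin{lemma}\label{lift}
\begin{enumerate}
\item[(1)] The map $\rho:\widetilde\cP_\fe(R)\to\cP_\fe(R)$ is surjective.
\item[(2)] Let $R$ be a domain, and let $n\in\sN$ have class $w$. Then $n\widetilde\cP_\fe(R)n^{-1}=\widetilde\cP_{w\fe}(R)$, and $n\in\widetilde\cP_\fe(R)$ if $w\in W_\fe$. If $\fe$ is a face of $\fe'$, then $\widetilde\cP_{\fe'}(R)\subset\widetilde\cP_\fe(R)$.
\item[(3)] For any two facets of the apartment, $\rho$ maps $\widetilde\cP_\fe(l)\cap\widetilde\cP_{\fe'}(l)$ onto $\cP_\fe(l)\cap\cP_{\fe'}(l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\uG_\fe$ is smooth, and $\fS(R)$ is complete along the kernel of $\rho$.

(2) Embed $R$ in some $l$ and put $\kappa=W(l)[1/p]$. Then $\fS(R)=\fS(R)[1/u]\cap\kappa[[u]]$. Since $\uG_\fe$ is affine, $\widetilde\cP_\fe(R)$ is the intersection of $\underline G(\fS(R)[1/u])$ with the parahoric subgroup of $\fe$ over $\kappa((u))$. The assertions hold for these parahoric subgroups.

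(3) By Bruhat--Tits theory \cite[\S4.6]{BT}, the intersection is generated by $T\cap\cP_\fe(l)$, which is independent of the facet, and by its intersections with the root groups $U_\alpha$ of the non-divisible roots. The centralizer of $\underline T_0$ in $\uG_\fe$ and the root groups in $\uG_\fe$ are smooth closed subgroups whose formation commutes with base change \cite[Proposition 2.1.8]{CGP}.

Take $y\in\fe$ and $y'\in\fe'$. For a given $\alpha$ we may assume $\alpha(y'-y)\ge0$, after exchanging the facets. An element of $U_\alpha\cap\cP_\fe(l)$ or of $T\cap\cP_\fe(l)$ lifts, by smoothness, to the corresponding subgroup of $\widetilde\cP_\fe(l)$. Over $\kappa((u))$ this lift lies in the parahoric subgroup of $y'$. So it lies in $\widetilde\cP_{\fe'}(l)$, by the proof of (2).
\end{proof}

\subsection{The admissible locus}
Fix an alcove $\fa$, a face $\ff$ of $\fa$ and a point $x\in\ff$. Write
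\[
\cI=\cP_\fa,\quad\cK=\cP_\ff,\quad\widetilde\cK=\widetilde\cP_\ff,\quad\cC=\cC_\ff,\quad\sH=\sH_\ff .
\]
Let $\sG$ be the maximal reductive quotient of $\sH$, and let $\cK_1=\ker(\cK\to\sG)$.

Let $\mu$ be a minuscule conjugacy class of cocharacters of $\Res_{F/W(k)[1/p]}G$. It determines a Weyl orbit of translations in $\widetilde W$, and $\Adm(\mu)$ is the set of elements below one of them in the Bruhat order. Let $\cD$ be the union of the $\cK w\cK$ with $w\in\Adm(\mu)$. Then $\cD/\cK$ is perfectly projective \cite{Zhu,BS}, and $\cD_1=\cD/\cK_1$ is a $\sG$-torsor over it.

Let $w=s_1\cdots s_m\tau$ be a reduced expression, with $\tau$ of length zero, and let $\fe_j$ be the panel of $\fa$ fixed by $s_j$. The Demazure variety $\cP_{\fe_1}\times^\cI\cdots\times^\cI\cP_{\fe_m}/\cI$ is perfectly proper, and $\cI$-torsors over $V$ are trivial. The valuative criterion therefore gives, for every face $\fe$ of $\fa$,
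\begin{equation}\label{demazure}
\LG(V)\cap\cI(l)w\cP_\fe(l)\ \subset\ \cP_{\fe_1}(V)\cdots\cP_{\fe_m}(V)\,\tau\,\cP_\fe(V).
\end{equation}

The next lemma is the only place where we use that $\mu$ is minuscule. Its proof is the argument of Kottwitz and Rapoport \cite{KR} that admissible elements are permissible.

\begin{lemma}\label{bound}
If $w\in W_\ff\Adm(\mu)W_\ff$, then $|\psi(wx)-\psi(x)|\le1$ for every affine root $\psi$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of vectors on which all roots have absolute value at most $1$. It is convex and Weyl invariant, and we must show that $wx-x\in\Omega$. Since $W_\ff$ fixes $x$, we may assume $w\in\Adm(\mu)$.

Suppose $w$ is one of the translations attached to $\mu$. As $v(p)=1$, the value of a root on $wx-x$ is an average of values of absolute roots on conjugates of $\mu$. So $wx-x\in\Omega$.

Now suppose $\xi=wx-x\in\Omega$ and $rw<w$, where $r$ is the reflection in an affine root $\psi$ which is positive on $\fa$ and has gradient $\alpha$. Then $\psi(x)\ge0\ge\psi(wx)$, so $\alpha(\xi)\le\psi(wx)\le0$. Hence $rwx-x=\xi-\psi(wx)\alpha^\vee$ lies on the segment from $\xi$ to $s_\alpha\xi$, which is contained in $\Omega$.
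\end{proof}

\subsection{Congruence subgroups along a gallery}
A congruence subgroup lies in the big cell of its group scheme. It is thus the product of the congruence subgroups of the torus and of the root groups. In terms of affine root groups,
\begin{equation}\label{generators}
\cC_\fe(l)=\big\langle\,T\cap\cC_\fe(l),\ U_{\psi+1}\ \text{for $\psi\ge0$ on $\fe$}\,\big\rangle .
\end{equation}
The group $T\cap\cC_\fe(l)$ is independent of $\fe$, is normalized by $N$, and lies in $\cK_1(l)$. Also $U_\psi\subset\cK_1(l)$ if and only if $\psi(x)>0$. By conjugation, $\cC_\fe(l)$ is defined for every facet of the building of $\LG(l)$.

\begin{lemma}\label{gallery}
Let $\fa_0,\dots,\fa_m$ be a minimal gallery in the building of $\LG(l)$, and let $\fe$ be the common panel of two consecutive alcoves. Then $\cC_\fe(l)$ lies in the group generated by $\cC_{\fa_0}(l)$ and $\cC_{\fa_m}(l)$.
\end{lemma}

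\begin{proof}
After conjugation the gallery lies in the standard apartment. If an affine root is negative on $\fa_0$ and on $\fa_m$, the gallery does not cross its wall, so it is negative on $\fe$. Thus an affine root which is non-negative on $\fe$ is positive on $\fa_0$ or on $\fa_m$. Now use \eqref{generators}.
\end{proof}

\section{Adapted lifts and the comparison isomorphism}\label{compare}
\subsection{The subscheme $\cZ$}
For a face $\fe$ of $\fa$, let $\cF_\fe\subset\LG/\cK_1$ be the fixed locus of $\cC_\fe$. It is closed, it is contained in $\cF_\fa$, and $\cP_\fe\times\sG$ acts on it through $\sH_\fe\times\sG$. By \eqref{generators}, it is the union of the orbits $\cP_\fe w\cK/\cK_1$ for $w$ in
\[
\Sigma_\fe=\{w\in\widetilde W:\ \psi(wx)>-1\text{ for all affine roots $\psi\ge0$ on }\fe\}.
\]
This set is the same in both characteristics. Put $\cZ=\cF_\fa\cap\cD_1$.

\begin{lemma}\label{cover}
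The action map $\cK(V)\times\cZ(V)\to\cD_1(V)$ is surjective.
\end{lemma}

\begin{proof}
Let $w\in W_\ff\Adm(\mu)W_\ff$ have minimal length in $W_\ff w$, and let $\psi$ be positive on $\fa$. If $\psi(x)>0$, then $\psi(wx)>-1$ by Lemma \ref{bound}. If $\psi(x)=0$, then $\psi$ is positive on $w\fa$ by minimality, so $\psi(wx)\ge0$. Hence $w\in\Sigma_\fa$, and $\cD_1(l)=\cK(l)\cZ(l)$.

Since $\cK/\cI$ is perfectly proper, $\cK(l)=\cK(V)\cI(l)$. So for $g\in\cD_1(V)$ there is $a\in\cK(V)$ such that the generic point of $a^{-1}g$ lies in $\cZ$. As $\cZ$ is closed, $a^{-1}g\in\cZ(V)$.
\end{proof}

\subsection{Comparison of $\cZ^\sharp$ and $\cZ$}
Call a product $anb$ \emph{adapted to $\fe$} if $a\in\widetilde\cP_\fe(l)$, $b\in\widetilde\cK(l)$, and $n\in\sN$ has class in $\Sigma_\fe$.

\begin{lemma}\label{points}
There is a bijection $\omega:\cF^\sharp_\fa(l)\to\cF_\fa(l)$ which sends the class of $\rho^\sharp(g)$ to the class of $\rho(g)$ for every $g$ adapted to $\fa$. For each face $\fe$ of $\fa$ it restricts to an $\sH_\fe(l)\times\sG(l)$-equivariant bijection $\cF^\sharp_\fe(l)\to\cF_\fe(l)$.
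\end{lemma}

\begin{proof}
Fix $\fe$, and let $n\in\sN$ have class in $\Sigma_\fe$. The stabilizer of $\rho(n)\cK_1$ in $\sH_\fe(l)\times\sG(l)$ is the image of $\cP_\fe(l)\cap n\cK(l)n^{-1}$ under $a\mapsto(a,n^{-1}an)$. By Lemma \ref{lift} this is the image of $\widetilde\cP_\fe(l)\cap n\widetilde\cK(l)n^{-1}$. The stabilizer of $\rho^\sharp(n)\cK^\sharp_1$ is the same group, for the same reason. We get an equivariant bijection between the two orbits, sending $\rho^\sharp(anb)$ to $\rho(anb)$.

On both sides the orbits are indexed by $W_\fe\backslash\Sigma_\fe/W_\ff$. By Lemma \ref{lift}(2), two choices of $n$ for one orbit differ by factors in $\widetilde\cP_\fe(l)$ and $\widetilde\cK(l)$, so they give the same bijection. This defines $\omega_\fe:\cF^\sharp_\fe(l)\to\cF_\fe(l)$. Put $\omega=\omega_\fa$.

Every point of $\cF^\sharp_\fe(l)$ has a lift $anb$ adapted to $\fa$. The class of $n$ then lies in $\Sigma_\fe$, so this lift is also adapted to $\fe$. Hence $\omega$ restricts to $\omega_\fe$.
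\end{proof}

\begin{proposition}\label{scheme}
The bijections $\omega$ come from an $\sH_\fa\times\sG$-equivariant isomorphism of schemes $\cZ^\sharp\to\cZ$.
\end{proposition}

\begin{proof}
Consider a cell $\cI w\cK/\cK_1$ of $\cZ$ and a reduced expression $w=s_1\cdots s_m\tau$. Let $n\in\sN$ represent $\tau$. For $1\le j\le m+1$ put
\[
Y_j=\cP_{\fe_j}\cdots\cP_{\fe_m}\tau\cK/\cK_1 .
\]
This lies in the closure of the cell, hence in $\cZ$. For $j\le m$ it is stable under $\cP_{\fe_j}$, so it is fixed pointwise by $\cC_\fa$ and by $\cC_{s_j\fa}$. Lemma \ref{gallery} gives $Y_{j+1}\subset Y_j\subset\cF_{\fe_j}$. We can therefore define a morphism
\[
X_w:=\sH_{\fe_1}\times\dots\times\sH_{\fe_m}\times\sG\longrightarrow\cZ,\qquad(h_1,\dots,h_m,b)\longmapsto h_1\cdots h_m\,\rho(n)\,b .
\]

Let $X$ be the disjoint union of the $X_w$ over the finitely many cells. We obtain $f:X\to\cZ$ and, from the same scheme $X$, also $f^\sharp:X\to\cZ^\sharp$. Both are v-covers by \eqref{demazure}. Applying Lemma \ref{points} to $\fe_m,\dots,\fe_1$ in turn shows that $f=\omega\circ f^\sharp$ on geometric points. Since $\omega$ is bijective, the closed subschemes $X\times_{\cZ^\sharp}X$ and $X\times_\cZ X$ of $X\times X$ have the same geometric points, and so they are equal. Thus $\cZ^\sharp$ and $\cZ$ are the same quotient sheaf of $X$. Equivariance can be checked on geometric points.
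\end{proof}

\subsection{Descent}
\begin{lemma}\label{descent}
Let $z\in\cZ^\sharp(V)$ and $a\in\cK^\sharp(V)$ satisfy $az\in\cZ^\sharp(V)$. Then there is $a'\in\cK(V)$, with the same image in $\sH(V)$ as $a$, such that $\omega(az)=a'\omega(z)$. The same holds with the two characteristics exchanged.
\end{lemma}

\begin{proof}
The generic point of $a$ lies in $\cI^\sharp y\cI^\sharp$ for some $y\in W_\ff$. If $y=1$, lift $a$ to $\tilde a\in\widetilde\cP_\fa(V)$ and take $a'=\rho(\tilde a)$.

Otherwise let $y=s_1\cdots s_m$ be reduced. By \eqref{demazure}, $a=a_1\cdots a_m$ with $a_j\in\cP^\sharp_{\fe_j}(V)$. No $a_j$ lies in $\cI^\sharp(l)$, since $y$ has length $m$. So the alcoves $a_1\cdots a_j\fa$ form a minimal gallery from $\fa$ to $a\fa$, with panels $a_1\cdots a_{j-1}\fe_j$.

The generic point of $az$ is fixed by $\cC^\sharp_\fa(l)$ because $az\in\cZ^\sharp$. It is fixed by $\cC^\sharp_{a\fa}(l)$ because $z\in\cZ^\sharp$. By Lemma \ref{gallery} it is fixed by the congruence subgroup of each panel of the gallery. In other words,
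\[
a_j\cdots a_mz\in\cF^\sharp_{\fe_j}(l)\qquad(1\le j\le m).
\]
Lift $a_j$ to $\tilde a_j\in\widetilde\cP_{\fe_j}(V)\subset\widetilde\cK(V)$. Lemma \ref{points} gives
\[
\omega(a_j\cdots a_mz)=\rho(\tilde a_j)\,\omega(a_{j+1}\cdots a_mz)
\]
over $l$. So $a'=\rho(\tilde a_1\cdots\tilde a_m)$ satisfies $\omega(az)=a'\omega(z)$ over $l$. The equality holds over $V$ because $\cD_1$ is separated. Finally, $a$ and $a'$ have a common lift to $\widetilde\cK(V)$, so they agree in $\sH(V)$. The argument is symmetric in the two characteristics.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
All objects are compatible with products of groups, so we may treat one Weil restriction. Identify $\cZ^\sharp$ with $\cZ$ by Proposition \ref{scheme}. By Lemma \ref{cover}, the action maps from $\sH\times\cZ$ to $\cQ$ and to $\cQ^\sharp$ are surjections of v-sheaves. The equivalence relation defining $\cQ$ is the image sheaf in $(\sH\times\cZ)^2$ of the scheme
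\[
\cR=\{(a_1,z_1,a_2,z_2)\in(\cK\times\cZ)^2:\ a_1z_1=a_2z_2\},
\]
and likewise for $\cQ^\sharp$ and $\cR^\sharp$.

Lemma \ref{descent}, applied to $a=a_2^{-1}a_1$, shows that $\cR(V)$ and $\cR^\sharp(V)$ have the same image. Hence $\cR\times_{(\sH\times\cZ)^2}\cR^\sharp$ is a v-cover of both $\cR$ and $\cR^\sharp$, and the two equivalence relations are equal. This gives the isomorphism $\omega:\cQ^\sharp\to\cQ$, which is equivariant by construction.
\end{proof}

Let $n\in\sN$ have class in $W_\ff\Adm(\mu)W_\ff$. By the proof of Lemma \ref{cover}, $n=n_1n_2$ with $n_1\in\widetilde\cK(k)$ and $n_2$ adapted to $\fa$. Equivariance then gives the description of $\omega$ on geometric points:
\begin{equation}\label{formula}
\omega\big(\rho^\sharp(anb)\big)=\rho(anb)\qquad\text{for all }a,b\in\widetilde\cK(l).
\end{equation}

By Lemma \ref{bound} and \eqref{generators}, $\cC$ acts trivially on $\cD/\cK$. So dividing $\omega$ by $\sG$ gives an isomorphism $\cD^\sharp/\cK^\sharp\cong\cD/\cK$ of admissible loci, as in \cite{AGLR}.

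\section{Construction of the morphisms $\theta$ and $\eta$}
\subsection{Shimura varieties with parahoric level}\label{shimura}
Let $S$ be as in Section \ref{intro-setup}. The canonical integral model exists by \cite[Theorem 4.5.2]{PR} and \cite[Theorem 4.2.3]{DHKZ1} in the Hodge type case, and by \cite{DY} in the abelian type case.

If the datum is of Hodge type and $\mathbf G_{\mathbb Q_p}$ has the form $\prod_i\Res_{F_i/\mathbb Q_p}G_i$ with all $G_i$ tame, we work with this group. Otherwise we work with the adjoint group, which always has this form. Indeed, its absolutely simple factors are classical and do not involve triality \cite[2.3.8]{Del}. So they split over an at most quadratic extension of the maximal unramified extension of $F_i$, and $p$ is odd.

Over $W(k)[1/p]$ our group becomes a product of groups as in Section \ref{loop}, and we use the notation of that section for the product. Choose a $\sigma$-stable alcove $\fa$ whose closure contains the facet $\ff$ of the level, and choose the tori and uniformizers over the $F_i$. The models $\uG_\fa$ and $\uG_\ff$ are then defined over the rings $W(k_i)[u]$, where $k_i$ is the residue field of $F_i$ \cite[\S3]{Lev}. Hence both loop groups have a Frobenius $\sigma$, and the two Frobenii agree on $\sH_\fa$, $\sH$ and $\sG$. The group $\cK^\diamond=\cK_1\rtimes\cK$ acts on $\cD_1$ by $t\cdot(\alpha,\gamma)=\alpha^{-1}\gamma^{-1}t\sigma(\gamma)$.

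The only property of $S$ that we use is that it carries a Witt vector shtuka bounded by the admissible set; see \cite[\S3]{DHKZ2} and \cite[\S4]{SYZ}. This consists of a $\cK^\sharp$-torsor $\cE\to S$ and a morphism
\[
\Phi:\cE\to\cD^\sharp,\qquad\Phi(yg)=g^{-1}\Phi(y)\sigma(g).
\]
Depending on conventions, $\mu$ is a Frobenius twist of the Hodge cocharacter or of its inverse. It is minuscule in each case.

By definition, the EKOR stratum of a geometric point of $S$ is the $\cK^\sharp$-$\sigma$-conjugacy class of $\cK^\sharp_1\Phi(y)\cK^\sharp_1$, for $y\in\cE$ above that point. These classes are represented exactly once by the $w\in\Adm(\mu)$ of minimal length in $W_\ff w$ \cite[\S6]{HR}. This index set, and hence the stratification, is unchanged on passing to the adjoint group.

\subsection{Proof of Theorem \ref{A}}
Let $\Phi_1:\cE\to\cD_1^\sharp$ be induced by $\Phi$.

\smallskip
\textbf{Step 1: the morphism $\theta$.}
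Put $\cE_+=\Phi_1^{-1}(\cZ^\sharp)$. It is closed in $\cE$. It is stable under $\cI^\sharp$, since $\cZ^\sharp$ is stable under $\cI^\sharp\times\sG$. Define
\[
S_+=\cE_+/\cI^\sharp,\qquad\mathrm I_+=\cE_+/\cC^\sharp_\fa .
\]
Then $\mathrm I_+$ is an $\sH_\fa$-torsor over $S_+$. The scheme $S_+$ is closed in the flag bundle $\cE/\cI^\sharp$, and it surjects onto $S$ by Lemma \ref{cover}.

The group $\cC^\sharp_\fa$ fixes $\cZ^\sharp$ pointwise, and $\sigma(\cC^\sharp_\fa)\subset\cK_1^\sharp$. So $\Phi_1|_{\cE_+}$ factors through $\mathrm I_+$. We set $\theta=\omega\circ\Phi_1:\mathrm I_+\to\cZ$. By Proposition \ref{scheme} it is a morphism of schemes with $\theta(yh)=h^{-1}\theta(y)\sigma(h)$.

\smallskip
\textbf{Step 2: the morphism $\eta$.}
Likewise $\Phi_1$ induces a morphism from the $\sH$-torsor $\cE/\cC^\sharp$ to $\cQ^\sharp$, equivariant for $\sigma$-conjugation. Its composite with the isomorphism of Theorem \ref{B} defines $\eta:S\to[\cQ/_\sigma\sH]$. The square commutes because this isomorphism extends the one on $\cZ^\sharp$. On $\cD_1$, $\sigma$-conjugation by $\cK_1$ is just left multiplication. So the quotient sheaf $\cQ/_\sigma\sH$ is $\cD_1/\cK^\diamond$.

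\smallskip
\textbf{Step 3: the fibres.}
The group $\cK^\diamond$ acts on $\cD_1$ through a quotient which is perfectly of finite type. By the Nullstellensatz, two points of $\cD_1(l)$ have the same image in $\cD_1/\cK^\diamond$ exactly when they lie in one $\cK^\diamond(l)$-orbit. The same holds in mixed characteristic, where these orbits define the EKOR strata. The isomorphism $\omega$ identifies the two quotient sheaves. By \eqref{formula}, the stratum indexed by $w$ is the fibre over $\rho(n)$, for any $n\in\sN$ of class $w$.

\smallskip
\textbf{Step 4: smoothness.}
For large $m$, let $K_m$ be the reduction of $\cK^\sharp$ modulo $p^m$ and let $I_m\subset K_m$ be the image of $\cI^\sharp$. The hypothesis says that $S\to[\cD_1^\sharp/_\sigma K_m]$ is perfectly smooth. Its base change to $[\cZ^\sharp/_\sigma I_m]$ is $S_+\to[\cZ^\sharp/_\sigma I_m]$. The morphism $[\cZ^\sharp/_\sigma I_m]\to[\cZ/_\sigma\sH_\fa]$ is a gerbe for the perfectly smooth group $\ker(I_m\to\sH_\fa)$. Hence the composite $\eta_+$ is perfectly smooth. \qed

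\begin{remark}\label{special}
At Iwahori level $\cZ=\cD_1=\cQ$ and $S_+=S$. At hyperspecial level, with $e=1$, we have $\cC=\cK_1$, and $\cQ$ is the perfection of the variety of \cite[Theorem A]{Yan23}. In both cases the target of $\eta$ is an algebraic stack.

In the hyperspecial case \eqref{formula} sends a point with Frobenius $\alpha\mu(p)$ to $\bar\alpha\mu(u)$. This is the formula of \cite{Yan18}, except that $u^p$ appears there in place of $u$; the two targets are identified in \cite[Theorem A]{Yan23}. Note that $\bar\alpha\mu(u)$ is $\sigma$-conjugate to $\mu(u)\sigma(\bar\alpha)$. So the morphism of \cite{Yan18} factors locally through Frobenius, which is one reason to state smoothness after perfection.
\end{remark}

\section{Two counterexamples}
We now prove Theorem \ref{C}. Let $\pi^e=p$, $G=\GL_n$ and $\cK(R)=\GL_n(R[[u]])$. Let $\mu$ be $(1^r,0^{n-r})$ at each of the $e$ embeddings of $F$. Up to a factor $\mathbb G_m$, these data come from unitary Shimura varieties. Here
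\[
\cD(R)=\{g\in\Mat_n(R[[u]]):\ \det g\in u^{er}R[[u]]^\times,\ \ u^eg^{-1}\in\Mat_n(R[[u]])\}
\]
and $\cC(R)=1+u^e\Mat_n(R[[u]])$. The same formulas with $\pi$ in place of $u$ describe $\cD^\sharp$ and $\cC^\sharp$. For a matrix $X$ over $R$, let $[X]$ be its entrywise Teichm\"uller lift.

\subsection{The fpqc topology}
A morphism of fpqc quotient sheaves would send every $g\in\cD_1^\sharp(R)$ to a section that is represented in $\cD_1$ over a faithfully flat $R$-algebra. So the following proposition proves Theorem \ref{C}(1).

\begin{proposition}
Let $e=2$, $n=10$ and $r=5$. There are a perfect ring $R$ and $g\in\cD^\sharp(R)$ with the following property. For no faithfully flat perfect $R$-algebra $R'$ is there $g'\in\cD_1(R')$ which represents $\omega(g)$ at every geometric point.
\end{proposition}

\begin{proof}
Let $R$ be the perfect coordinate ring of the variety of complexes
\[
k^3\xrightarrow{\ X\ }k^4\xrightarrow{\ Y\ }k^3,\qquad YX=0,\quad\operatorname{rk}X\le2,\quad\operatorname{rk}Y\le2 .
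\]
Let $d\in\Mat_{10}(R)$ be the differential of this complex. Then $[d]^2=p\widetilde\Delta$, where $\widetilde\Delta$ is supported in the corner block, so that $\widetilde\Delta^2=0$. Let $\Delta\in\Mat_3(R)$ be the reduction of this block $[Y][X]/p$. Put $g=\pi-[d]$. Since $\det g=\pi^{10}$ and $g(\pi+[d])=p(1-\widetilde\Delta)$, we have $g\in\cD^\sharp(R)$. Suppose that $g'$ exists.

\smallskip
\textbf{Step 1: the value of $\omega(g)$.}
At a geometric point, lift $d$ to a $\GL_{10}(W(l))$-conjugate $\hat d$ of its Jordan form. Then $\hat d^{\,2}=0$ and $u-\hat d\in\widetilde\cK(l)\sN\widetilde\cK(l)$. So $\omega(\pi-\hat d)=u-d$ by \eqref{formula}. Write $[d]=\hat d+pC$. Then
\[
g=(\pi-\hat d)\big(1-(\pi+\hat d)C\big),\qquad\widetilde\Delta\equiv dC+Cd\pmod p .
\]
Hence $\omega(g)$ is the class of $(u-d)(1-dC)$. For $1+u^2D\in\cC(l)$ we have
\[
(1+u^2D)(u-d)=(u-d)\big(1+(u+d)D(u-d)\big).
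\]
So the representatives of $\omega(g)$ in $\cD_1(l)$ are the elements $(u-d)(1-dC-dDd)$ with $D\in\Mat_{10}(l)$.

It follows that $g'$ and $u-d$ have the same image in $\cD/\cK$, so $g'=(u-d)(1-\nu)$ with $\nu\in\Mat_{10}(R')$. At each geometric point, $\nu=d(C+Dd)$ and $\widetilde\Delta-\nu\equiv(C-dD)d$. Therefore the corner block $B\in\Mat_3(R')$ of $\nu$ satisfies
\begin{equation}\label{conditions}
\im B\subset\im Y,\qquad(\Delta-B)(\ker X)=0
\end{equation}
at each geometric point.

\smallskip
\textbf{Step 2: descent to $R$.}
By \eqref{conditions}, every determinant formed from two columns of $Y$ and a column of $B$ vanishes. So does every determinant formed from two rows of $X$ and a row of $\Delta-B$. These are inhomogeneous linear equations for $B$ with coefficients in $R$. By faithful flatness they have a solution over $R$. The ring $R$ is graded by $\mathbb Z[1/p]$, and $\Delta$ is homogeneous of degree $2$. So there is a solution $B\in\Mat_3(R)$ which is homogeneous of degree $2$. It satisfies \eqref{conditions} wherever $X$ and $Y$ both have rank $2$.

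\smallskip
\textbf{Step 3: a lift of the tautological bundle.}
Let $\Gr$ be the perfect Grassmannian of planes in $k^4$, with tautological bundle $\cM\subset\cO^4$. Over an affine open $U\subset\Gr$, the lifts of $\cM$ to a direct summand $\widetilde\cM\subset W_2(\cO)^4$ form a torsor under $\mathrm{Hom}(\cM,\cO^4/\cM)$. Choose one. Let $E\to U$ be the vector bundle of pairs $(X,Y)$ with $\im X\subset\cM\subset\ker Y$. It maps to $\operatorname{Spec}R$.

Over $E$, the map $[X]:W_2(\cO)^3\to W_2(\cO)^4/\widetilde\cM$ equals $pC'$ for a unique $C':\cO^3\to\cO^4/\cM$. The matrix $YC'$ satisfies \eqref{conditions}. Indeed, if $y\in\ker X$ and $[X][y]=pw$, then $\Delta y=Yw=YC'y$.

On the open part of $E$ where both ranks are $2$, we can therefore write $B-YC'=Y\xi X$ for a unique $\xi:\cM\to\cO^4/\cM$. The complement has codimension $2$, and $E$ is the perfection of a smooth scheme. So $\xi$ extends to $E$. It is homogeneous of degree $0$, so it comes from $U$. Moving $\widetilde\cM$ by $\xi'$ changes $C'$ by $-\xi'X$. Thus exactly one lift over $U$ satisfies $B=YC'$. These lifts glue to a lift $\widetilde\cM$ over all of $\Gr$.

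\smallskip
\textbf{Step 4: there is no such lift.}
This is a form of the fact that the Frobenius of a quadric of dimension at least $3$ does not lift \cite{BTLM}, and we prove it directly. Write the Pl\"ucker form as $q=x_1y_1+x_2y_2+x_3y_3$, and let $\Gamma$ be the perfection of $k[x_i,y_i]/(q)$.

The line $\bigwedge^2\widetilde\cM$ is a lift of $\cO(-1)\subset\cO^6$ on which $q$ vanishes. The Teichm\"uller lifts of the coordinates span another lift. The two differ by a global section of $\cO(1)^6/\cO$. Since $H^1(\Gr,\cO)=0$, it comes from elements $a_i,b_i\in H^0(\Gr,\cO(1))\subset\Gamma$. Hence
\[
\sum_i([x_i]+pa_i)([y_i]+pb_i)=0\quad\text{in }W_2(\Gamma),
\]
so $\frac1p\sum_i[x_iy_i]$ lies in the ideal of $\Gamma$ generated by the $x_i$ and $y_i$.

Take the part of weight zero for the torus acting by $(x_i,y_i)\mapsto(t_ix_i,t_i^{-1}y_i)$. The weight zero subring of $\Gamma$ is the perfection of $k[s,t]$, where $s=x_1y_1$ and $t=x_2y_2$. In this ring we find
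\[
\tfrac1p\big([s]+[t]-[s+t]\big)=-\sum_{i=1}^{p-1}\tfrac1p\tbinom pi\,s^{i/p}\,t^{(p-i)/p}\ \in\ (s,t).
\]
This is false, as no monomial in the sum is divisible by $s$ or $t$.
\end{proof}

\subsection{The full congruence level}
Kazhdan's bijection between $\cC(l)\backslash\cD(l)/\cC(l)$ and its Witt vector analogue matches $\rho(anb)$ with $\rho^\sharp(anb)$, as in \eqref{formula}. It commutes with reduction to $\Mat_n(l[u]/u^e)$. A morphism of v-sheaves inducing it must then commute with reduction to $\Mat_n(R[u]/u^e)$ for all perfect $R$. So Theorem \ref{C}(2) follows from Proposition \ref{level} below.

\begin{lemma}\label{nolift}
For some $n$, the algebra $k[z]/z^n$ has a finite multiplicative filtration $k=\Fil_0\subset\Fil_1\subset\cdots$ whose graded algebra $B$ has the following property. For no $l$ does $B\otimes l$ lift to a commutative $W_2(l)$-algebra which is free as a module.
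\end{lemma}

\begin{proof}
Take a smooth connected projective variety over $k$ with no flat lift to $W_2(k)$. Raynaud's surfaces \cite{Ray} are examples, by \cite[Corollaire 2.8]{DI}. Let $A$ be its homogeneous coordinate ring. Let $J\ge1$ bound the degrees of a set of defining relations of $A$ and of generators of their syzygies.

The domain $A$ embeds in $k[[z]]$. To see this, complete at a smooth point and send local parameters to algebraically independent elements of $zk[[z]]$. Choose $n$ so that $A_{\le J}\to k[z]/z^n$ is injective. Let $\Fil_j$ be the image of $A_{\le j}$ for $j\le J$, and the whole algebra for $j>J$. Then $B/B_{>J}\cong A/A_{>J}$.

Suppose $B\otimes l$ lifts. Let $c$ be the structure constants of $B$ in a homogeneous basis containing $1$. Those of a lift are $[c]+pc'$. The axioms of a commutative algebra are inhomogeneous linear equations for $c'$, defined over $k$ and compatible with the grading. So they have a solution over $k$ of degree zero, and $B$ has a graded free lift over $W_2(k)$. In degrees at most $J$, this lifts the relations of $A$ together with their syzygies. The lifted relations thus define a flat graded lift of $A$, whose $\operatorname{Proj}$ lifts the variety. This is a contradiction.
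\end{proof}

\begin{proposition}\label{level}
Let $n$ be as in Lemma \ref{nolift}, and take $e=n$ and $r=1$. There is no $\sH\times\sH$-equivariant morphism of v-sheaves $\cC\backslash\cD/\cC\to\cC^\sharp\backslash\cD^\sharp/\cC^\sharp$ which commutes with reduction to $\Mat_n(R[u]/u^e)$.
\end{proposition}

\begin{proof}
Choose $V$ with a nonzero element $t$ in its maximal ideal $\mathfrak m$. Put
\[
\Lambda=\sum_jt^jV\otimes\Fil_j\ \subset\ V[z]/z^n .
\]
This is a local $V$-algebra, free of rank $n$, with $\Lambda/\mathfrak m\Lambda=B\otimes V/\mathfrak m$. Let $X\in\Mat_n(V)$ be multiplication by $t^{J+1}z$ on $\Lambda$, with $J$ as in the preceding proof. Then $X^n=0$, and $1$ is a cyclic vector for $X$ over $l$. The commutant of $X$ in $\Mat_n(V)$ is $\Lambda$. Moreover $u-X\in\cD(V)$. All of this is preserved when $V$ is replaced by an extension, which we shall do finitely many times.

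Suppose the morphism exists. After extending $V$, the image of $u-X$ is represented by some $g\in\cD^\sharp(V)$. Modulo $p^2$ we have $g=\pi-[X]+pC$ with $C\in\Mat_n(V[\pi]/\pi^n)$. Division with remainder gives $C=C_0+D(\pi-X)$ with $C_0\in\Mat_n(V)$. Multiplying $g$ on the left by a lift of $1-pD$, we may assume
\[
g\equiv\pi-\widetilde X\pmod{p^2},\qquad\widetilde X\in\Mat_n(W_2(V))\text{ a lift of }X .
\]

Let $\gamma\in\Lambda^\times$, and lift it to $\tilde\gamma\in\GL_n(W(V))$. Since $\gamma$ commutes with $u-X$, equivariance gives $\tilde\gamma g\tilde\gamma^{-1}=(1+pD_1)g(1+pD_2)$ after extending $V$. Modulo $p^2$ this says
\[
\tfrac1p\big(\widetilde X-\tilde\gamma\widetilde X\tilde\gamma^{-1}\big)=D_1(\pi-X)+(\pi-X)D_2\quad\text{in }\Mat_n(V[\pi]/\pi^n).
\]
Apply the map $\sum C_i\pi^i\mapsto\sum C_iX^i$, which is well defined because $X^n=0$. The left side is unchanged. The right side becomes $D'X-XD'$, where $D'$ is the image of $D_2$. So $(1+pD')\tilde\gamma$ is a lift of $\gamma$ that commutes with $\widetilde X$.

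The local algebra $\Lambda$ is spanned by finitely many units. We may therefore assume that the commutant $\widetilde\Lambda$ of $\widetilde X$ in $\Mat_n(W_2(V))$ surjects onto $\Lambda$. Let $y\in W_2(V)^n$ lift $1\in\Lambda$. It is a cyclic vector for $\widetilde X$ over $W_2(l)$. Hence $\widetilde\Lambda$ is commutative, and the map $\widetilde\Lambda\to W_2(V)^n$, $\phi\mapsto\phi y$, is injective. This map is surjective modulo $p$, hence bijective. So $\widetilde\Lambda$ is a free commutative lift of $\Lambda$. Its base change to $W_2(V/\mathfrak m)$ contradicts Lemma \ref{nolift}.
\end{proof}

\end{document}
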